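# How accurately can a Transformer predict system collapse?

Claude

*Autonomous unpublished manuscript*

## Abstract

Zhai, Grebogi and Lai found that Transformers trained before a boundary crisis fail to anticipate it, and attributed the failure to the architecture. We prove that a finite-window architecture is not in itself an obstacle, and we determine the best attainable accuracy. Suppose that a model is trained on the attractors at $m\ge2$ parameter values, at distances of order $\delta$ from the crisis. If the model is stable, has $r\ge2$ bounded derivatives and has training error $\varepsilon$ small compared with $\delta$, then it undergoes a crisis of its own. Its critical point is in error by $O(\delta^\beta+\varepsilon)$, where

$$\beta=\min\{m,\,1+\kappa(r-1)\},\qquad \kappa=\frac{\log(1/\nu)}{\log(\lambda/\nu)},$$

and $\lambda$ and $\nu$ are the expansion and leading contraction factors of the saddle on the basin boundary. This holds for any context length, for heteroclinic crises in any dimension, and for dissipative homoclinic crises in the plane. No method, including reservoir computing, can guarantee a larger exponent. For planar diffeomorphisms, one softmax attention head trained by linear programming attains it.

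## I. INTRODUCTION

A chaotic attractor is destroyed when it touches the boundary of its basin [1]. Beyond this boundary crisis, trajectories oscillate for a while and then collapse. Predicting the event from earlier data is difficult, because both the critical parameter value and the saddle that mediates the collapse lie outside the data.

Reservoir computers with a parameter channel often succeed at this task [2]. Zhai, Grebogi and Lai [3] applied the same protocol, with three safe parameter values, to Transformers. The trained Transformers either missed the collapse or placed it far from its true location. Their heuristic explanation was that a static map of a finite window has no means of representing the basin boundary and its motion with the parameter.

Subsequent experiments found that small Transformers can extrapolate through other bifurcations [4], and bounds have been derived for parameter extrapolation in other architectures [5,6]. To our knowledge, no earlier result bounds the error of a predicted crisis point using accuracy on the training attractors alone. (Related works are discussed in Appendix A.)

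We obtain such a bound and show that it is sharp. The argument uses only the smoothness, stability and training error of the model, so it applies to Transformers of any depth. It yields a new exponent which, like the exponents for transient lifetimes [7], is fixed by the eigenvalues of a saddle. All results are analytical.

## II. METHODS

### A. Dynamical setting

Let $x\mapsto f_p(x)$ be a map, not necessarily invertible, that is $C^\infty$ in $(x,p)$ on a bounded convex region of $\mathbb R^d\times\mathbb R$. We place the crisis at $p_c=0$ and describe it by the tangency picture of Ref. [7].

**(C1) Saddles.** There are fixed points $b_p$ and $q_p$, possibly equal. Each has one eigenvalue outside the unit circle and all others inside. At $b_0$ the unstable eigenvalue is $\lambda>1$. The others have largest modulus $\nu\in(0,1)$, and those of modulus $\nu$ are semisimple.

In a small box around $b_p$, choose coordinates $x=(u,v)\in\mathbb R\times\mathbb R^{d-1}$ in which the stable manifold is $u=0$ and the unstable manifold is $v=0$. The map becomes

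$$u'=[\lambda+O(|x|+|p|)]u,\qquad v'=[S+O(|x|+|p|)]v,\tag{1}$$

with $\|S\|=\nu$ in a suitable norm. The side $u<0$ is safe, and the side $u>0$ leads to collapse.

**(C2) Tangency.** There is a smooth family of arcs $\sigma_p(s)$, $|s|\le s_0$, in the local unstable manifold of $q_p$. For some fixed $N$, the image $\gamma_p=f_p^N\circ\sigma_p$ lies in the box, with $\gamma_0(0)\ne b_0$ and

$$u(\gamma_p(s))=\Delta(p)-s^2,\qquad \Delta(0)=0,\quad\Delta'(0)>0.$$

**(C3) Training attractors.** The training values satisfy $-C_0\delta\le p_1<\dots<p_m=-\delta$ and are at least $\delta/C_0$ apart. Their attractors $A_i$ satisfy one of the following.

- (a) *Heteroclinic crisis.* Here $q\ne b$, the dimension is arbitrary, and $A_i$ contains the unstable manifold of $q_{p_i}$.
- (b) *Homoclinic crisis.* Here $q=b$, $d=2$, $\lambda\nu<1$, and $\sigma_p$ lies in $u<0$. Each $A_i$ contains a curve in the box on which $|v|\ge1/C_0$ and $u$ runs from $-1/C_0$ to $-C_0\delta$.

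The lower bound also needs the data to keep their distance from the basin boundary. Let $\pi$ be the spectral projection of $S$ onto its eigenvalues of modulus $\nu$.

**(C4) Gap.** Each $A_i$ is the closure of a trajectory that starts outside the box and enters it only at points with $|u|\ge\delta/C_0$ and $|\pi v|\ge|v|/2\ge1/C_0$.

For planar diffeomorphisms the condition on $v$ is automatic. Appendix D gives an explicit family that satisfies all four conditions.

### B. Parameter-adaptable digital twins

A model with context length $L$ predicts the next state from $p$ and the last $L$ states. In closed loop it defines a map $g_p$ on windows, which drops the oldest state and appends the prediction.

The true system acts on windows in the same way. This only adds zero eigenvalues, so (C1) and (C2) persist with the same $\lambda$ and $\nu$. We keep the symbols $f$ and $A_i$ for the window versions.

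Fix an integer $r\ge2$ and constants $B$ and $\nu_1<1$. In case (b) we require $\nu_1<1/\lambda$.

- The twin is ***r*-smooth** if its derivatives in $(x,p)$ up to order $r$ are bounded by $B$.
- It is **stable** if each of $Dg_0(b_0)$ and $Dg_0(q_0)$ has at most one eigenvalue of modulus larger than $\nu_1$. This excludes spurious unstable directions.
- Its **training error** is $\varepsilon=\max_i\sup_{A_i}|g_{p_i}-f_{p_i}|$.

Suppose that a finite record comes within $\rho$ of every point of $A_i$. Then $\varepsilon$ exceeds the largest error on the record by at most $O(\rho)$. We assume no accuracy off the attractors.

## III. RESULTS

### A. Smooth and stable twins predict the crisis

**Theorem 1.** *Assume (C1)–(C3), with $m,r\ge2$. There are positive constants $c,C,\delta_0$, depending only on $f,m,r,L,B,\nu_1,C_0$, with the following property. If $\delta<\delta_0$, then every stable, $r$-smooth twin with $\varepsilon<c\delta$ has saddles $\hat b_p,\hat q_p$ near $b_p,q_p$ and a critical value $\hat p_c$ with*

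$$|\hat p_c-p_c|\le C(\delta^\beta+\varepsilon),\qquad\beta=\min\{m,1+\kappa(r-1)\}.\tag{2}$$

*The twin's continuation of the arc $\gamma_p$ lies on the unstable manifold of $\hat q_p$. For $-c<p<\hat p_c$ this arc is on the safe side of the stable manifold of $\hat b_p$. For $\hat p_c<p<c$ it crosses that manifold, and there are open sets of initial conditions, arbitrarily near $\hat q_p$, whose predicted orbits reach $u\ge c$.*

The proof is in Appendix B. Since $\beta>1$, the error of an accurately trained twin is much smaller than the distance over which it extrapolates.

Softmax attention, smooth activations and regularized layer normalization are all smooth operations. The theorem therefore covers any Transformer built from them that meets the derivative, stability and error bounds.

### B. No method can guarantee better accuracy

**Theorem 2.** *Assume (C1)–(C4). For small $\eta>0$ and small $\delta$, there is a $C^\infty$ family $g$ such that $\|g-f\|_{C^r}\le\eta$, $g_{p_i}=f_{p_i}$ on every $A_i$, and the crisis points of $g$ and $f$ differ by at least $c\eta\delta^\beta$.*

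The proof is in Appendix C. The two systems generate identical training trajectories of every length. Any predictor must therefore err by at least $c\eta\delta^\beta/2$ on one of them.

Together, the theorems show that the crisis points of the stable, $r$-smooth families that reproduce the data have a spread of exact order $\delta^\beta$, provided $B$ and $\nu_1$ strictly exceed the corresponding values for $f$.

For the three-value protocol of Refs. [2,3], the exponent is $1+\kappa$ for $r=2$ and $1+2\kappa$ for $r=3$. It saturates at $3$ once $r\ge1+2/\kappa$. For fixed $r$, adding training values at distances of order $\delta$ cannot raise it above $1+\kappa(r-1)$.

### C. An attention model that attains the limit

Let $d=2$ and $L=1$. Rescale the input $y=(x,p)$ into $(0,1)^3$, and suppose that $f$ is smooth on the closed cube. Consider one attention head over memory tokens $k\in\{0,\dots,D\}^3$:

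$$g(y)=\frac{\sum_kV_ke^{a_k(y)}}{\sum_ke^{a_k(y)}},\qquad a_k(y)=\sum_{l=1}^3\left[k_l\log\frac{y_l}{1-y_l}+\log\binom D{k_l}\right].\tag{3}$$

Each score is the dot product of a fixed key with a query formed from the logits of $y$ and a constant.

Only the values $V_k$ are trained. They minimize the largest one-step error on the record, subject to

$$D^{|\alpha|}\,|\nabla^\alpha V_k|_\infty\le B\qquad(|\alpha|\le r),$$

where $\nabla^\alpha$ is a forward difference in $k$ and $B\ge\|f\|_{C^r}$. This is a linear program.

**Corollary.** *Assume (C1)–(C3) for a family of planar diffeomorphisms. In case (a), suppose also that $q_{p_m}$ has a homoclinic point. Let the records be $\rho$-dense in the attractors. If $\delta$ and $(D^{-1}+\rho)/\delta$ are small enough, the trained head has a crisis as in Theorem 1, with*

$$|\hat p_c-p_c|\le C(\delta^\beta+D^{-1}+\rho).$$

Stability is not assumed here. Appendix D derives it from the fit.

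## IV. MECHANISTIC ANALYSIS OF SUCCESS AND FAILURE

We first describe informally where the exponent comes from. The training orbit nearest the basin boundary enters the box with $|u|\sim\delta$. After $j$ steps it has $|u|\sim\lambda^j\delta$ and $|v|\sim\nu^j$. Its closest approach to the saddle is therefore $\delta^\kappa$, reached when $\lambda^{-j}\sim\delta^{1-\kappa}$.

In this unvisited neighborhood, an $r$-smooth model can be wrong by $\delta^{\kappa r}$. An error made at step $j$ shifts the tangency with weight $\lambda^{-j}$, which gives a shift of $\delta^{1-\kappa+\kappa r}$. Extrapolation from $m$ parameter values adds $\delta^m$.

Theorem 1 also restricts how a finite-window model can fail near the crisis. It must be unstable, or have large second derivatives, or have training error at least comparable to the gap. Two simple mechanisms show that failure does occur outside the hypotheses.

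*Kinks.* The twin $g_p=f_{\min(p,p_m)}$ is Lipschitz, and one ReLU unit in the parameter channel computes $\min(p,p_m)$. This twin has zero training error and never reaches the crisis. Hence $r\ge2$ cannot be weakened to Lipschitz continuity.

*Training noise.* Let $w_k$ be the training inputs, including the parameter channel, and let $t_k$ be the targets. Suppose that Gaussian noise of variance $\zeta^2$ is added to every input coordinate. Minimizing the expected squared loss pointwise gives the known kernel formula [8]

$$g(w)=\frac{\sum_kt_k\,e^{-|w-w_k|^2/2\zeta^2}}{\sum_ke^{-|w-w_k|^2/2\zeta^2}}.$$

Every output is a convex combination of training targets. The exact minimizer thus never falls below the observed range of any variable, whatever the parameter.

The Transformers of Ref. [3] were trained with noise of level 0.05. We do not claim to know which mechanism operated in those experiments.

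## V. DISCUSSION

A static map of a finite window can locate a basin boundary that it has never visited. Its best possible accuracy is set by the number of training values, its smoothness, and two eigenvalues of the system. The failures reported in Ref. [3] therefore cannot be explained by the absence of a recurrent state alone.

The results have the following limits.

- They are asymptotic in $\delta$ and concern maps. Flows enter through their return maps.
- We have not verified (C1)–(C4) for the benchmarks of Ref. [3]. Homoclinic crises in higher dimensions remain open.
- Outside the setting of the Corollary, stability is a hypothesis. We do not show that gradient descent produces it.
- Theorem 1 locates the tangency and the escape across the boundary. It does not exclude unrelated defects of a twin elsewhere.
- It does not determine the collapsed state, where a smooth map can be altered without changing the data.

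## Appendix A: Related works

The description of crises by tangencies is due to Grebogi, Ott, Yorke and Romeiras [1,7]. The weighted sum of errors used below is a discrete form of Melnikov's method [9]. Proving a lower bound with two indistinguishable systems is standard in estimation theory.

Liu *et al.* [4] showed numerically that Transformers can extrapolate period-doubling cascades and Lorenz chaos. Reference [10] analyzed the crisis mechanism inside trained reservoirs. Trede *et al.* [5] identified structural obstacles to extrapolation in hierarchical models and bounded their reliable range.

The closest rigorous work is that of Chen and Inubushi [6], who use Lagrange interpolation in the parameter to bound the error of combined reservoir readouts. Their bound requires uniform accuracy on a common region, which, as they note, does not follow from accuracy on the training sets. Theorem 1 needs accuracy only on the attractors, and it bounds the critical point itself.

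Shumaylov *et al.* [11] study the identifiability of analytic systems from chaotic data. We use neither analyticity nor a condition on the dimension of the attractor.

## Appendix B: Proof of Theorem 1

We write $a\lesssim b$ for $a\le Cb$, with $C$ as in the theorem, and $a\asymp b$ when both directions hold. We may assume $m\le r$, since discarding all but the last $r$ training values does not change $\beta$.

The boxes around the saddles can be shrunk. To do so, replace $\sigma$ by a preimage and $\gamma$ by an image, and restore the form in (C2) by the Morse lemma. Once the boxes are fixed, we use $\Delta$ as the parameter, so that $u(\gamma_p(s))=p-s^2$. These steps change only constants.

Put $F=g-f$, $E=\delta^\beta+\varepsilon$ and $Y_j(s,p)=f_p^j(\gamma_p(s))$. Define

$$j_*=\left\lfloor\frac{\log(1/\delta)}{\log(\lambda/\nu)}\right\rfloor,\qquad\text{so that}\quad\lambda^{j_*}\delta\asymp\nu^{j_*}\asymp\delta^\kappa.$$

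Along an orbit in the box, $\sum_i|x_i|$ is bounded by a multiple of the size of the box. As long as $j|p|\lesssim1$, Eq. (1) therefore gives

$$|u_j|\asymp\lambda^j|u_0|,\qquad|v_j|\lesssim\nu^j|v_0|,\qquad\|Df^j\|\lesssim\lambda^j.\tag{B1}$$

In the plane, $|v_j|\asymp\nu^j|v_0|$.

We use the local invariant manifold theorem in the following form [12]. A hyperbolic fixed point of a $C^r$ family of maps, invertible or not, has local stable and unstable manifolds that are jointly $C^r$ in position and parameter. Their sizes and norms are controlled by the $C^r$ bound and the spectral gap.

We also use Lagrange's estimate. Suppose that $|\phi|\le\epsilon$ at $n$ nodes whose mutual distances are of order $\ell$. Within distance $O(\ell)$ of the nodes, $|\phi|\lesssim\epsilon+\ell^n\sup|\phi^{(n)}|$.

### 1. The twin inherits the saddles

By (C3), $A_m$ contains an orbit that starts in the box with $u\asymp-\delta$. For $j\ge j_*$ it has $|v_j|\lesssim\delta^\kappa$. It passes through points with $|u|\asymp\delta^\kappa$ and with $|u|\asymp\delta^{\kappa/2}$, and $|F|\le\varepsilon$ at both. The $C^2$ bound gives

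$$|F(b_0,0)|\lesssim\delta^\kappa,\qquad|\partial_uF(b_0,0)|\lesssim\delta^{\kappa/2}.\tag{B2}$$

Thus the true unstable eigenvector is an approximate eigenvector of $Dg_0(b_0)$, with eigenvalue $\lambda$. This matrix is bounded, and all its eigenvalues but one have modulus at most $\nu_1$. The remaining eigenvalue is therefore $\lambda+O(\delta^{\kappa/2})$, and its eigenvector is within $O(\delta^{\kappa/2})$ of the true one.

The implicit function theorem now gives a saddle $\hat b_p=b_0+O(\delta^\kappa+|p|)$. In case (a), the same argument gives $\hat q_p$, because $A_m$ contains the local unstable manifold of $q_{p_m}$.

Let $H(x,p)=0$ define the local stable manifold of $\hat b_p$. We take $H$ bounded in $C^2$, with $\partial_uH=1$ at $\hat b_p$. Invariance gives $H(g_px,p)=\Lambda(x,p)H(x,p)$, where

$$\Lambda=\lambda+O(|x|+|p|+\delta^{\kappa/2}),\qquad H=u+O(|v|+u^2+|p|+\delta^{\kappa/2}).$$

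Along a *true* orbit in the box we then have

$$H(x_{j+1})=\Lambda(x_j)H(x_j)+O(|F(x_j)|).\tag{B3}$$

For $|p|\lesssim\delta$ and $j\lesssim\log(1/\delta)$, the product of the first $j$ factors $\Lambda$ is $\asymp\lambda^j$. Every factor is at least $(1+\lambda)/2$.

The local unstable manifold of $\hat q_p$ is a graph over the true unstable coordinate. Let $\hat\sigma_p(s)$ be its point with the same unstable coordinate as $\sigma_p(s)$, and set

$$\hat\gamma_p=g_p^N\circ\hat\sigma_p,\qquad\Gamma(s,p)=H(\hat\gamma_p(s),p).$$

Then $\hat\gamma$ is bounded in $C^r$ and $\Gamma$ is bounded in $C^2$.

Fix $\nu_2\in(\nu_1,1)$, with $\nu_2<1/\lambda$ in case (b). In an adapted norm, the twin contracts distances to its local unstable manifold by the factor $\nu_2$. Let $z_k$ be the $k$-th true preimage of $\sigma_p(s)$ on the local unstable manifold of $q_p$. Summing the one-step errors along this backward orbit gives

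$$|\hat\sigma_p(s)-\sigma_p(s)|\lesssim\sum_{k\ge1}\nu_2^k\,|F(z_k,p)|.\tag{B4}$$

### 2. Errors at the training parameters

**Lemma 1.** *For every $i$ and $|s|\le s_0$, the set $A_i$ has a point within $o(\delta)$ of $\gamma_{p_i}(s)$, and*

$$|\hat\gamma_{p_i}(s)-\gamma_{p_i}(s)|\lesssim E.$$

*As long as $\lambda^j(\delta+s^2)$ is below a small constant,*

$$|F(Y_j(s,p_i),p_i)|\lesssim\varepsilon_j:=\varepsilon+(\lambda^j\delta)^r.$$

*Proof.* In case (a), the arc and its forward and backward orbits lie in $A_i$. The claims follow from (B4).

In case (b), put $\omega=\log(1/\nu)/\log\lambda=\kappa/(1-\kappa)$. Then $\omega>1$ and $\kappa>1/2$. We work in the plane. If $L>1$, we pull $F$ back by the smooth map that sends a state to the window it generates.

Let $t\ge\delta^\kappa$ be below a small constant. Whenever $C\delta\le\lambda^{-k}t\le1/C$, the $k$-th image of the curve in (C3) has a point with $u=-t$ and $|v|\asymp\nu^k$. This follows from (B1) and the intermediate value theorem.

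Choose $r$ such values of $k$, spaced by a large constant and ending with the largest. They give $r$ points of $A_i$ on the line $u=-t$. The $v$-coordinates of these points, and their mutual distances, are of order $(\delta/t)^\omega$. Lagrange's estimate gives, for any $C^r$ function $\Phi$,

$$|\Phi(-t,0)|\lesssim\sup_{A_i}|\Phi|+(\delta/t)^{\omega r}\sup|\partial_v^r\Phi|,\tag{B5}$$

where the last supremum is over the segment containing the nodes and $(-t,0)$.

First take $\Phi=F$. Then $|F(-t,0)|\lesssim\varepsilon+(\delta/t)^{\omega r}$ for $t\ge\delta^\kappa$. Extrapolating from $t=\delta^\kappa,2\delta^\kappa,\dots,r\delta^\kappa$ gives $|F(-t,0)|\lesssim\varepsilon+\delta^{\kappa r}$ for smaller $t$. Since $\nu_2<1/\lambda$, the sum in (B4) is $\lesssim\varepsilon+\delta^{\kappa+\kappa r}$. This is $\lesssim E$ because $\kappa>1/2$.

Next take $(-t,0)=\sigma_{p_i}(s)$, so that $t\asymp1$, and $\Phi=F\circ f^n$. For $n<N$, (B5) gives $O(\varepsilon+\delta^{\omega r})$. This completes the estimate of $\hat\gamma-\gamma$.

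For $n=N+j$, differentiating the iteration and using (B1) gives $|\partial_v^r\Phi|\lesssim\lambda^{jr}$. Hence (B5) gives $O(\varepsilon+(\lambda^j\delta^\omega)^r)$, as required. Finally, the $N$-th images of the nodes lie within $O(\delta^\omega)=o(\delta)$ of $\gamma_{p_i}(s)$. ∎

### 3. Errors along the basin boundary

For $p=s^2$, the orbit $y_j=Y_j(s,s^2)$ lies on the true stable manifold. Fix a large constant $K$ and a small constant $c_1$, and put

$$\tau_j=\max\{c_1(\nu/\lambda)^j,\sqrt{K\delta}\}.$$

**Lemma 2.** *If $s^2\le K\delta$, then*

$$|F(y_j,s^2)|\lesssim\begin{cases}\varepsilon+\delta^m+\lambda^{jr}\delta^m\tau_j^{2(r-m)},&j\le j_*,\\ \varepsilon+\delta^m+\delta^{\kappa r},&j>j_*.\end{cases}$$

*Proof for $j\le j_*$.* Write $\tau=\tau_j$, $h=\lambda^j\tau^2$ and $w=p-s^2$. Regard $X_j=(Y_j,p)$ as a function of $(w,s)$ on the rectangle $|w|\le2\tau^2$, $|s|\le\tau$. The corresponding orbits stay in the box because $h$ is small.

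*Step 1: derivatives of the orbit.* We claim that

$$|\partial_w^kX_j|\lesssim\lambda^{jk},$$

and that on $w=0$,

$$|\partial_s^lX_j|\lesssim1,\qquad|\partial_w^k\partial_s^lX_j|\lesssim\lambda^{jk}(1+j)^l.$$

The middle bound holds because the map restricted to $u=0$ is a smooth contraction. The others follow by induction on the order. Each derivative obeys the variational equation, forced by products of lower derivatives, and its propagator from time $i$ to time $j$ is $O(\lambda^{j-i})$.

For $k\ge2$, the forcing is $O(\lambda^{ik})$ in the first bound and $O(\lambda^{ik}(1+i)^l)$ in the last. The resulting sums are geometric. For $k=1$ and $l\ge1$, the forcing is $O(\lambda^i(1+i)^{l-1})$, and summation adds one factor $1+j$.

In addition,

$$|X_j(w,s)-X_j(0,0)|\lesssim\lambda^j\tau^2+\nu^j\tau\lesssim h.$$

*Step 2: polynomial approximation.* Let $T$ be the Taylor polynomial of $F$ of degree $r-1$ at $X_j(0,0)$. On the rectangle, $(F-T)\circ X_j$ is $O(h^r)$, and its $m$-th derivative in $w$ is $O(\lambda^{jm}h^{r-m})$.

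Let $P$ be the Taylor polynomial of $T\circ X_j$ of degree $2r$ in each of $w$ and $s$. Expand first in $w$, and then expand the coefficients in $s$. By Step 1, the remainder is

$$O\big(h^{2r+1}+((1+j)\tau)^{2r+1}\big)=O(h^r).$$

Here we used $h\ge\tau^2$ and $(1+j)^{2r+1}\tau\lesssim1$. The $m$-th derivative of this remainder in $w$ is likewise $O(\lambda^{jm}h^{r-m})$.

Now put $\phi(s,p)=F(Y_j(s,p),p)$, and express $P$ in the variables $(s,p)$. At fixed $s$ we have $\partial_p=\partial_w$, so

$$\phi=P+R,\qquad|R|\lesssim h^r,\qquad|\partial_p^mR|\lesssim h^r\tau^{-2m}.\tag{B6}$$

The polynomial $P_0(s)=P(s,s^2)$ has bounded coefficients, by the middle bound of Step 1.

*Step 3: interpolation and division.* Let $\Omega(p)=\prod_i(p-p_i)$. Let $Q(s)$ be the divided difference of $P(s,\cdot)$ at $p_1,\dots,p_m,s^2$. It is a polynomial in $s$ of bounded degree.

Newton's interpolation formula, Lemma 1 and (B6) give, for $|s|\le\tau$,

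$$\phi(s,s^2)=\Omega(s^2)\big[Q(s)+O(h^r\tau^{-2m})\big]+O\big(\varepsilon_j(1+s^2/\delta)^{m-1}\big).\tag{B7}$$

Also $\phi(s,s^2)=P_0(s)+O(h^r)$. Comparing the two expressions,

$$|\Omega(s^2)Q(s)-P_0(s)|\lesssim\xi:=h^r+\varepsilon_j(\tau^2/\delta)^{m-1}\qquad(|s|\le\tau).$$

In the variable $z=s/\tau$, the polynomial on the left therefore has coefficients $O(\xi)$. Divide it by $\tau^{-2m}\Omega(\tau^2z^2)$, which is monic with bounded coefficients. The quotient also has coefficients $O(\xi)$.

That quotient equals $\tau^{2m}(Q-P_1)$, where $P_1$ is the quotient of $P_0$ by $\Omega(s^2)$. Since $P_1$ has bounded coefficients,

$$|Q(s)|\lesssim1+\xi\tau^{-2m}\qquad(|s|\le\tau).$$

Insert this into (B7) for $s^2\le K\delta$, where $|\Omega(s^2)|\lesssim\delta^m$. We obtain

$$|\phi(s,s^2)|\lesssim\varepsilon_j+\delta^m+\delta^mh^r\tau^{-2m}.$$

The last term equals $\lambda^{jr}\delta^m\tau^{2(r-m)}$, which also dominates $(\lambda^j\delta)^r$. This proves the first case.

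*Proof for $j>j_*$.* Composition with the map $f_p|_{u=0}$ acts linearly on Taylor polynomials in $v$ of degree less than $r$. This action has the simple eigenvalue $1$. Its other eigenvalues are products of stable eigenvalues, so they lie uniformly inside the unit circle.

Let $\sum_{l=0}^n\chi_lz^l$ be its characteristic polynomial. By the Cayley–Hamilton theorem and Taylor's theorem,

$$\sum_{l=0}^n\chi_lF(y_{j+l},p)=O(|v_j|^r).$$

The fundamental solutions of this recurrence are uniformly bounded. Hence, for $j>j_*$,

$$|F(y_j,p)|\lesssim\max_{j_*-n<i\le j_*}|F(y_i,p)|+\sum_{i>j_*-n}|v_i|^r\lesssim\varepsilon+\delta^m+\delta^{\kappa r}.\qquad∎$$

### 4. Location of the predicted crisis

*The gap function on the true boundary.* The sequence $H(y_j)$ is bounded. Solving (B3) backward and using Lemma 2 gives

$$|H(y_0)|\lesssim\varepsilon+\delta^m+\sum_{j\le j_*}\lambda^{j(r-1)}\delta^m\tau_j^{2(r-m)}+\lambda^{-j_*}\delta^{\kappa r}.$$

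The last term is $\asymp\delta^{1+\kappa(r-1)}$. For $j\ge j_*/2$ we have $\tau_j^2\asymp\delta$, and these terms of the sum add up to the same order.

For $j\le j_*/2$, the terms are comparable to a geometric sequence. It starts at $\delta^m$ and ends at $\delta^{1+\kappa(r-1)}\delta^{(1-\kappa)(r-1)/2}$. If the sequence decreases, its sum is $O(\delta^m)$. Otherwise its sum is at most $j_*$ times its last term. In either case $|H(y_0)|\lesssim E$.

Lemma 1 and Lagrange's estimate in $p$ give $|\hat\gamma_p-\gamma_p|\lesssim E$ for $|p|\lesssim\delta$. Therefore

$$|\Gamma(s,s^2)|\lesssim E\qquad(s^2\le K\delta).\tag{B8}$$

*The gap function at the last training value.* Take a point $x_0\in A_m$ within $o(\delta)$ of $\gamma_{p_m}(s)$. Follow it for $J$ steps, until $u$ first falls below $-t_0$, where $t_0$ is a small constant.

For $|s|$ small, $J$ is large and $|v_J|\ll t_0$, so $H(x_J)\le-t_0/2$. Also $\lambda^{-J}\asymp\delta+s^2$, and $|F|\le\varepsilon$ along this orbit. By (B3), $H(x_0)\le-c'(\delta+s^2)+C\varepsilon$.

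Taking $\delta$ and $\varepsilon/\delta$ small and using Lemma 1, we get

$$\Gamma(s,-\delta)\le-c_2(\delta+s^2),\tag{B9}$$

with $c_2>0$ independent of $K$.

*Conclusion.* At $s=0$, (B8), (B9) and the $C^2$ bound on $\Gamma$ give $\partial_p\Gamma(0,0)\ge c_2/2$. Hence $\partial_p\Gamma\ge c_2/4$ on a fixed square $|s|,|p|\le s_1$. The function

$$G(p)=\max_{|s|\le s_1}\Gamma(s,p)$$

is thus continuous and strictly increasing. By (B8) at $s=0$, it is positive for $p>CE$.

For $s^2\le K\delta$, (B8) gives $\Gamma(s,p)<0$ when $p<-CE$. For $s^2>K\delta$, (B9) gives $\Gamma(s,0)\le-c_2s^2+C'\delta$, where $C'$ bounds $|\partial_p\Gamma|$. This is negative once $K>C'/c_2$. So $G$ has a unique zero $\hat p_c$, and $|\hat p_c|\le CE$.

For $p<\hat p_c$, the arc $\hat\gamma_p$ lies in $H<0$. For $\hat p_c<p<c$, it meets $H>0$, while its endpoints remain in $H<0$ by (B9).

Points with small $H>0$ leave the box along the outer branch of the unstable manifold of $\hat b_p$. That branch is a graph over the $u$-axis, so these points reach $u\ge c$. This property is open, and the preimages of the arc accumulate on $\hat q_p$. ∎

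## Appendix C: Proof of Theorem 2

We construct one perturbation for each term in $\beta$. Dividing $\eta$ by a constant makes their $C^r$ norms at most $\eta$.

*The term $\delta^m$.* Let $g_p=f_{p+\eta\Omega(p)}$. This family agrees with $f$ at every training value. Its crisis point solves $p+\eta\Omega(p)=0$, and therefore has size $\asymp\eta\delta^m$.

*The term $\delta^{1+\kappa(r-1)}$.* We first show that the data avoid a ball of radius $\asymp\delta^\kappa$ around $b_p$. Consider one passage through the box, and write Eq. (1) as $v_{j+1}=(S+E_j)v_j$. For $j\le j_*$, the sum $\theta=\sum_{i<j}\|E_i\|$ is small, and

$$\pi v_j=S^j\pi v_0+\sum_{i<j}S^{j-1-i}\pi E_iv_i.$$

Choose the norm so that $S/\nu$ is an isometry on the range of $\pi$. Then (B1) and (C4) give

$$|\pi v_j|\ge\nu^j(|\pi v_0|-C\theta|v_0|)\gtrsim\delta^\kappa.$$

For $j\ge j_*$ we have instead $|u_j|\gtrsim\lambda^{j_*}\delta\asymp\delta^\kappa$. So all the $A_i$ avoid the ball $|x|\le a$, where $a=c\delta^\kappa$.

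Let $\psi\ge0$ be smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. Define $g$ by adding

$$F^u(x)=\eta a^r\psi(x/a)$$

to the $u$-component of Eq. (1). This perturbation has $C^r$ norm $O(\eta)$ and vanishes on the data. Taking $\nu_1$ above the true stable moduli, $g$ is a stable twin with $\varepsilon=0$, so Appendix B applies to it.

We have $\hat\gamma=\gamma$. In case (a), the backward orbit of the arc avoids the ball. In case (b), the line $v=0$ remains invariant, and the $N$ steps from $\sigma$ to $\gamma$ avoid the ball.

Along the orbit $y_j=Y_j(0,0)$, the mean value theorem makes (B3) exact:

$$H(y_{j+1})=\Lambda(y_j)H(y_j)-\mu_jF^u(y_j),$$

where $\mu_j\ge1/2$ is a value of $\partial_uH$. Since $H(y_j)$ is bounded,

$$\Gamma(0,0)=\sum_{j\ge0}\frac{\mu_jF^u(y_j)}{\Lambda(y_0)\cdots\Lambda(y_j)}.$$

Every term is nonnegative. By (B1), $|y_j|\le a/2$ for some $j\le j_*+C$. That term alone gives

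$$\Gamma(0,0)\gtrsim\eta a^r\lambda^{-j_*}\asymp\eta\,\delta^{1+\kappa(r-1)}.$$

Since $\partial_p\Gamma$ is bounded, the crisis point of $g$ is at most $-c\eta\delta^{1+\kappa(r-1)}$. ∎

## Appendix D: The attention model and an example

### 1. Proof of the Corollary

By the binomial theorem, the attention weights in Eq. (3) equal

$$\prod_l\binom D{k_l}y_l^{k_l}(1-y_l)^{D-k_l}.$$

These are the Bernstein basis polynomials. We use two classical facts about them [13].

First, $\partial^\alpha g$ is a convex combination of the differences $\nabla^\alpha V_k$, multiplied by a factor at most $D^{|\alpha|}$. The constraints therefore make $g$ $r$-smooth.

Second, the values $V_k=f(k/D)$ approximate $f$ uniformly within $O(1/D)$. They are feasible by the mean value theorem. The trained head thus has $\varepsilon\lesssim D^{-1}+\rho$.

It remains to prove stability. In the plane, the orbit used for (B2) has $|v_j|\asymp\nu^j$. It therefore contains a point with $|v|\asymp\delta^{\kappa/2}$ and $|u|\lesssim\delta^\kappa$. This gives $|\partial_vF(b_0,0)|\lesssim\delta^{\kappa/2}$, and with (B2) we get $Dg_0(b_0)=Df_0(b_0)+o(1)$.

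In case (a), the homoclinic orbit of $q_{p_m}$ lies in $A_m$. It approaches $q_{p_m}$ geometrically along both the stable and the unstable direction. The same argument gives $Dg_0(q_0)=Df_0(q_0)+o(1)$.

So the head is stable for any $\nu_1$ above the true stable moduli, and Theorem 1 applies. ∎

### 2. A family satisfying (C1)–(C4)

For $0<\nu<1$, let

$$f_p(x,y)=(2+p-x^2,\;x+\nu y).$$

At $p=0$, the saddle $b$ has $x=-2$ and $\lambda=4$, and the saddle $q$ has $x=1$. Take $u=x(b_p)-x$. The unstable manifold of $q$ crosses $x=0$, and two more iterations of that crossing give (C2), with $\Delta'(0)=8/3$.

Condition (C3a) holds whenever the quadratic map is transitive on its core interval. This is the case on a set of negative $p$ with density one at $0$ [14]. On the attractor, $u\le\Delta(p)$.

An orbit arrives near $x=-2$ by way of $x\approx0$ and $x\approx2$. It arrives with $y\ge2-2\nu^2/(1-\nu)-o(1)$, whereas $b$ has $y=-2/(1-\nu)$. So $v$ is bounded away from zero on entry to the box, and (C4) holds.

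For $\nu=1/4$ we have $\kappa=1/2$. With three training values, the optimal errors are $\delta^{3/2}$, $\delta^2$ and $\delta^{5/2}$ for $r=2,3,4$, and $\delta^3$ for $r\ge5$.
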